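# Stability conditions on the Banana manifold and the Teichmüller space of genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gopakumar–Vafa invariants of fiber classes on the Banana manifold are governed by Jacobi and Siegel modular forms. We recover the moduli space on which these forms live from the derived category. Consider the Calabi–Yau category of complexes supported on a singular fiber. We prove that the geometric component of its space of Bridgeland stability conditions is contractible, and that its quotient by $\widetilde{GL}{}_2^+(\mathbb R)$ is the Teichmüller space of a closed surface of genus two. The main step is a sharp Bogomolov inequality on the non-normal fiber.

## 1. Introduction

### 1.1. Background

The Gopakumar–Vafa (GV) invariants of a Calabi–Yau threefold are expected to be expansion coefficients of functions on its stringy Kähler moduli space. Their modular properties should reflect the global geometry of that space. Bridgeland proposed a way to construct it from the derived category [Br1].

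**Definition 1.** Let $\mathcal D$ be a triangulated category with $K(\mathcal D)$ free of finite rank. A *stability condition* is a pair $\sigma=(Z,\mathcal A)$, where $\mathcal A$ is the heart of a bounded t-structure and $Z:K(\mathcal D)\to\mathbb C$ is a stability function on $\mathcal A$ with Harder–Narasimhan (HN) filtrations. We require the *support property*: $\|E\|\le C|Z(E)|$ for all semistable $E$.

Stability conditions form a complex manifold $\operatorname{Stab}(\mathcal D)$ with local coordinate $Z$. It carries commuting actions of $\operatorname{Aut}(\mathcal D)$ and of the universal cover $\widetilde{GL}$ of $GL_2^+(\mathbb R)$.

For a K3 surface, Bridgeland proved that one component of this manifold covers a period domain, and conjectured that it is the universal cover [Br2]. Bayer and Bridgeland proved this in Picard rank one [BB]. In dimension three, Bayer and Macrì treated local $\mathbb P^2$ [BM], and Toda studied flat elliptic fibrations and smooth K3 or abelian fibrations [To]. Tilt stability on singular schemes is developed in [LM].

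We prove the analogue of the covering theorem and of simple connectivity for a maximally degenerate abelian surface in a Calabi–Yau threefold. On the Banana manifold these fibers carry all the genus 0 fiber class invariants. Morishige computed Katz's invariants in degrees $(d_1,d_2,1)$, obtained the weak Jacobi form $\phi_{-2,1}$, and noted that its appearance lacks an explanation [Mo]. The higher genus potentials are Siegel modular forms of degree two [Bry].

### 1.2. Definition of the fiber category

Let $S\to\mathbb P^1$ be a generic rational elliptic surface. The *Banana manifold* $X\to\mathbb P^1$ is the blow-up of $S\times_{\mathbb P^1}S$ along the diagonal [Bry]. Fix one of its twelve singular fibers $F$. This is an irreducible normal crossings surface, obtained from the toric del Pezzo surface of degree six by gluing opposite boundary curves. Its singular locus consists of three rational curves $C_1,C_2,C_3$ through two triple points.

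**Definition 2.** Let $\mathcal D\subset D^b(X)$ be the full subcategory of complexes supported set-theoretically on $F$. A stability condition on $\mathcal D$ is *geometric* if all $\mathcal O_x$, $x\in F$, are stable of phase 1.

We will see that every class in $K(\mathcal D)$ is uniquely of the form
$$r[\mathcal O_F]+\sum_i d_i[\mathcal O_{C_i}(-1)]+n[\mathcal O_x].$$
Its *discriminant* is
$$\Delta=2d_1d_2+2d_1d_3+2d_2d_3-d_1^2-d_2^2-d_3^2-4rn .$$
For $r=0$ this is the quadratic form on which the GV invariants of [Bry, Mo] depend.

Write a point of the Siegel upper half space $\mathfrak H$ as
$$\Omega=\begin{pmatrix}z_1+z_3&z_3\\ z_3&z_2+z_3\end{pmatrix},\qquad y_i=\operatorname{Im}z_i,\qquad v(\Omega)=\det\operatorname{Im}\Omega ,$$
and put
$$Z_\Omega=-n+\sum_i d_iz_i-r\det\Omega,\qquad U=\{\Omega:\ y_1,y_2,y_3>0,\ v(\Omega)>\tfrac14\}.$$

Let $\Gamma=PSp_4(\mathbb Z)$, and let $\mathcal H\subset\mathfrak H$ be the $\Gamma$-orbit of $\{z_3=0\}$. Its complement $\mathfrak H^\circ$ is the set of period matrices of smooth curves of genus two. The universal cover of $\mathfrak H^\circ$ is the Teichmüller space $\operatorname{Teich}_2$ [Me]. The lifts of elements of $\Gamma$ form the group $M=\operatorname{Mod}_2/\langle\iota\rangle$, where $\iota$ is the hyperelliptic involution in the mapping class group.

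### 1.3. Main Result

**Theorem 3.** For each $\Omega\in U$ there is a unique geometric stability condition $\sigma_\Omega$ with central charge $Z_\Omega$. These lie in a single connected component $\operatorname{Stab}^\dagger$ of $\operatorname{Stab}(\mathcal D)$. The central charge of any point of $\operatorname{Stab}^\dagger$ is a $GL_2^+(\mathbb R)$-translate of $Z_\Omega$ for a unique $\Omega\in\mathfrak H^\circ$, and the resulting map
$$\operatorname{Stab}^\dagger/\widetilde{GL}\longrightarrow\mathfrak H^\circ$$
is a universal covering. Hence
$$\operatorname{Stab}^\dagger/\widetilde{GL}\cong\operatorname{Teich}_2 ,$$
and $\operatorname{Stab}^\dagger$ is contractible.

In Section 2 we define an explicit group $G$ of autoequivalences of $D^b(X)$.

**Corollary 4.** The group $G$ preserves $\operatorname{Stab}^\dagger$ and acts on $\operatorname{Teich}_2$ through a surjection $G\to M$. The quotient $G\backslash\operatorname{Stab}^\dagger/\widetilde{GL}$ is the moduli space of smooth curves of genus two.

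The constant $\frac14$ in the definition of $U$ comes from the following inequality.

**Theorem 5.** Let $E$ be a pure two-dimensional sheaf supported on $F$, slope semistable for some polarization. Then $\Delta(E)\ge -r(E)^2$.

This is sharp. The structure sheaf of the normalization of $F$ has $r=d_i=n=1$, so $\Delta=-1$.

**Remark 6.** For $g\ge2$, the fiber class potential $F_g$, in the variables $e^{2\pi \mathrm i z_j}$, is a meromorphic Siegel modular form of weight $2g-2$ with poles along $\mathcal H$ [Bry, Appendix]. Theorem 3 identifies the complement of the poles with the set of periods of $\operatorname{Stab}^\dagger$. On the locus where $Z=\lambda Z_\Omega$ with $\lambda\in\mathbb C^*$, the function $\lambda^{2-2g}F_g(\Omega)$ is therefore holomorphic. Its modularity is exactly its invariance under $G$.

### 1.4. Outline of method

On a K3 surface, the Bogomolov inequality follows from Riemann–Roch and Serre duality. That argument is unavailable here: the Euler form of $\mathcal D$ vanishes, and Ext groups on $F$ can be nonzero in infinitely many degrees.

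We start in Section 3 with a crude inequality, which gives stability conditions at large volume. In Section 4 we transport them by Fourier–Mukai transforms along three elliptic fibrations of $X$. The transported stability conditions reach points of small volume, and their existence forces Theorem 5. In Section 5 we combine the sharp inequality with reduction theory to show that the translates of $U$ fill out a whole component, which covers $\mathfrak H^\circ$.

In Section 6 we prove that the covering is universal. We let $G$ act on the singularity category of $F$, which is a Fukaya category of genus two by Pascaleff and Sibilla [PS]. The work of Auroux and Smith [AS] then produces mapping classes. This is the only step that uses mirror symmetry. Seidel first observed, for another mirror of the genus two curve, that $\operatorname{Mod}_2$ acts faithfully on the singularity category [Se2]. Sibilla constructed related actions for cycles of rational curves [Si].

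We do not prove that $\operatorname{Stab}(\mathcal D)$ has no other components, and we do not compute new GV invariants.

## 2. Setup and geometry

### 2.1. Three elliptic fibrations

Fix a zero section of $S$. The generic fiber of $X$ is then $\{x_1+x_2+x_3=0\}$ in the cube of an elliptic curve. Tile the plane $u_1+u_2+u_3=0$ by the lines $u_i\in\mathbb Z$. The formal neighborhood of a singular fiber is the quotient by $\mathbb Z^2$ of the toric formal scheme defined by the cone over this tiling [Bry, §4], [Mo, §3].

The tiling is symmetric, so the permutations of the $x_i$ extend to automorphisms of $X$. The coordinates $x_i$ define three flat genus one fibrations
$$p_i:X\to S .$$
Let $\{i,j,k\}=\{1,2,3\}$. The fiber of $p_i$ over the node of $p_i(F)$ is the cycle $C_j\cup C_k$, and its other fibers in $F$ are integral. Let $D_i$ be the preimage under $p_i$ of the zero section. Then $p_j$ maps $D_i$ isomorphically to $S$. Also $D_i\cdot C_i=1$ and $D_i\cdot C_j=0$.

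Give $N=\bigoplus\mathbb ZD_i$ the intersection form of a fiber, so that $D_i^2=0$ and $D_i\cdot D_j=1$. It has signature $(1,2)$. We regard the $C_i$ as the dual basis of $N_{\mathbb Q}$, so $D_i=C_j+C_k$. The class $\sum y_iD_i$ is ample on $F$ exactly when all $y_i>0$.

Since $F$ is stratified by tori, $K(\mathcal D)$ is generated by $\mathcal O_F$, the $\mathcal O_{C_i}(-1)$, and the class $\mathrm{pt}$ of a point. These classes are independent, because with $\beta=\sum d_iC_i$ we have
$$\chi(E(L))=\tfrac12rL^2+L\cdot\beta+n,\qquad L\in N.$$
We write classes as $(r,\beta,n)$. Then $\Delta=2\beta^2-4rn$.

Identify $\Omega$ with $\sum z_iD_i=B+\mathrm i\omega\in N_{\mathbb C}$. Then $\det\Omega=\Omega^2/2$ and $v=\omega^2/2$. In the twisted coordinates $b=\beta-rB$ and $m=n-B\cdot\beta+rB^2/2$,
$$\Delta=2b^2-4rm,\qquad Z_\Omega=rv-m+\mathrm i\,\omega\cdot b. \tag{1}$$
In particular $\Delta$ is negative definite on $\ker Z_\Omega$.

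### 2.2. Autoequivalences

**Definition 7.** Let $G\subset\operatorname{Aut}D^b(X)$ be generated by the permutations of the $x_i$ and the functors
$$A_i(E)=E(D_i),\qquad T_i(E)=\operatorname{Cone}(p_i^*Rp_{i*}E\to E).$$

Up to shift, the kernel of $T_i$ is the ideal of the relative diagonal of $p_i$, so $T_i$ is an equivalence [HLS]. All these functors are linear over $\mathbb P^1$. They therefore act on $\mathcal D$, on $D^b(F)$, and on the matrix factorizations of a local equation of $F$.

We have $T_i(r,\beta,n)=(r-d_i,\beta-nD_i,n)$, and $G$ preserves $\Delta$. An element $g$ sends a central charge $Z$ to $Z\circ g^{-1}$. Thus $A_i$ sends $Z_\Omega$ to $Z_{\Omega+D_i}$. With $\tau=z_2+z_3$, the functor $T_1^{-1}$ sends $Z_\Omega$ to $(1+\tau)Z_{\Omega'}$, where
$$z_1'=z_1+\frac{z_2z_3}{1+\tau},\qquad z_2'=\frac{z_2}{1+\tau},\qquad z_3'=\frac{z_3}{1+\tau}. \tag{2}$$
This is the action of an integral symplectic transvection. So $G$ acts on $\mathfrak H$ through $\Gamma$.

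We recall the standard identification of $\Gamma$ with a group of isometries of $(K(\mathcal D),\Delta)$, taken modulo $\pm1$. Under it, $Z_{\gamma\Omega}\circ\gamma$ is proportional to $Z_\Omega$, and
$$v(\gamma\Omega)=v(\Omega)/|Z_\Omega(\gamma^{-1}\mathrm{pt})|^2. \tag{3}$$
For isotropic $w$ we have $|Z_\Omega(w)|\ge\epsilon\|w\|$, locally uniformly in $\Omega$. Hence $v$ is bounded on the $\Gamma$-orbit of a compact set. On a single orbit it takes only finitely many values above any positive number.

**Lemma 8.**

1. If $2\beta^2\ge-1$, then the $d_i$ are all nonnegative or all nonpositive.
2. Suppose all $y_i\ge0$ and $v(\Omega)>\frac14$. Then $\Omega\in\mathcal H$ if and only if some $z_i$ is an integer. In particular $U\subset\mathfrak H^\circ$.

*Proof.* The identity $2\beta^2=4d_id_j-(d_i+d_j-d_k)^2$ gives $d_id_j\ge0$. This proves the first part.

If $\Omega\in\mathcal H$, then $Z_\Omega(\delta)=0$ for a class with $\Delta(\delta)=-1$. By (1) and the Hodge index theorem, $-1\le-4r^2v$, so $r=0$. Then $\omega\cdot\beta=0$, and at most one $y_i$ vanishes. The first part forces $\beta=\pm C_i$, and hence $z_i\in\mathbb Z$. The converse is clear. ∎

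## 3. Stability conditions at large volume

In this section we construct $\sigma_\Omega$ when $v(\Omega)$ is large. All sheaves are supported set-theoretically on $F$.

### 3.1. A crude Bogomolov inequality

For a real ample class $\omega$, the slope of a pure two-dimensional sheaf is $\omega\cdot\beta/r$. For $c\ge1$, let $\mathrm{BG}(c)$ be the statement that $\Delta\ge-cr^2$ for every sheaf that is slope semistable for some such $\omega$.

If two classes have the same slope and $\xi=\beta_1/r_1-\beta_2/r_2$, then $\xi^2\le0$. Their sum therefore satisfies
$$\frac\Delta r=\frac{\Delta_1}{r_1}+\frac{\Delta_2}{r_2}-\frac{2r_1r_2}{r}\xi^2\ \ge\ \frac{\Delta_1}{r_1}+\frac{\Delta_2}{r_2}. \tag{4}$$

**Lemma 9.** A counterexample $E$ to $\mathrm{BG}(c)$ of minimal rank is slope semistable for every ample $\omega$.

*Proof.* A compact set of ample classes lies in the interior of a cone spanned by three integral ample classes. The degrees of subsheaves of $E$ against these three classes are bounded above. So only finitely many pairs $(r,\beta)$ destabilize $E$ somewhere on the compact set.

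Suppose $E$ becomes unstable along a segment. At the last point where it is semistable, it is an extension of two semistable sheaves of equal slope and smaller rank. By minimality and (4), $E$ is not a counterexample. ∎

**Lemma 10.** $\mathrm{BG}(c)$ holds for some $c$.

*Proof.* By Lemma 9 and (4), it suffices to consider sheaves $E$ that are slope stable for $H=D_1+D_2+D_3$. A local coordinate on $\mathbb P^1$ acts nilpotently on $E$, hence by zero. Thus $E$ is an $\mathcal O_F$-module. After twisting by a line bundle, $\beta/r$ lies in a fixed bounded set, and we must show $n\le Cr$.

We project to a plane, as in [HL, §3.3]. Choose a finite map $f:F\to\mathbb P^2$ defined by a multiple of $H$, and a surjection $\mathcal O(-a)^{\oplus l}\to f_*\mathcal O_F$.

Let $V$ be the first HN factor of $f_*E$. The $f_*\mathcal O_F$-submodule it generates is a quotient of $V(-a)^{\oplus l}$. Stability of $E$ gives $\mu(V)\le\mu(f_*E)+a$.

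Let $V'$ be the last HN factor. There is a nonzero $f_*\mathcal O_F$-linear map
$$f_*E\to\mathcal Hom(f_*\mathcal O_F,V')\subset V'(a)^{\oplus l},$$
which gives $\mu(V')\ge\mu(f_*E)-a$.

So all HN slopes of $f_*E$ lie in a fixed interval. By Bogomolov's inequality, a semistable sheaf of slope $\mu$ on $\mathbb P^2$ has $\chi/\operatorname{rank}\le(\mu+1)(\mu+2)/2$. Summing over the factors gives $n\le Cr$. ∎

### 3.2. Tilting

For the rest of this section assume $\mathrm{BG}(c)$, and put
$$U_c=\{\Omega:\ y_1,y_2,y_3>0,\ v(\Omega)>c/4\}.$$
Fix $\Omega\in U_c$. Let $\mathcal T$ be the extension closure of the sheaves of dimension at most one and the slope stable sheaves with $\omega\cdot b>0$. Let $\mathcal F$ be the extension closure of the slope stable sheaves with $\omega\cdot b\le0$. Put $\mathcal A_\Omega=\langle\mathcal F[1],\mathcal T\rangle$.

By (1) and the Hodge index theorem, a slope semistable sheaf satisfies
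$$\operatorname{Re}Z_\Omega\ \ge\ r\Big(v-\frac c4\Big)-\frac{(\omega\cdot b)^2}{4rv}. \tag{5}$$
Hence $Z_\Omega$ is a stability function on $\mathcal A_\Omega$.

We use the following general facts. See [BMS, Appendix A] and [Ba] for the first two, and [Br2, §9] and [BM, §3] for the third.

* Suppose a quadratic form $Q$ is negative definite on $\ker Z$. Then the classes with $Q\ge0$ and with $Z$ on a given ray form a convex cone.
* Suppose also that $Q\ge0$ on semistable objects. Then the support property holds, and the stability condition deforms over any ball of central charges on whose kernels $Q$ remains negative definite.
* Take a set of objects of one primitive class and of bounded mass. Over a compact set of stability conditions, their stable factors have finitely many classes. The locus where all the objects are stable is open.

**Proposition 11.** For $\Omega\in U_c$ there is a unique geometric stability condition $\sigma_\Omega$ with central charge $Z_\Omega$. Its heart is $\mathcal A_\Omega$, and it depends continuously on $\Omega$.

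*Proof.* We adapt the arguments of [Br2] and [BMS, Theorem 3.5].

*Uniqueness.* Let $(Z_\Omega,\mathcal A)$ be geometric, and let $E\in\mathcal A$ be stable and not a skyscraper. Stability and Serre duality on $X$ give $\operatorname{Hom}(E,\mathcal O_x[l])=0$ unless $0\le l\le2$. So $E$ is locally a complex of free modules in degrees $-2,-1,0$.

As $E$ is torsion, $H^{-2}(E)=0$. The sheaf $H^{-1}(E)$ embeds locally in a module of projective dimension at most one, so it is zero or pure of dimension two. Thus $\mathcal A$ is the tilt at a torsion pair $(\mathcal T',\mathcal F')$, and the sheaves in $\mathcal F'$ are pure of dimension two.

In particular, sheaves of smaller dimension lie in $\mathcal T'$. We have $\omega\cdot b\ge0$ on $\mathcal T'$ and $\omega\cdot b\le0$ on $\mathcal F'$. A slope stable sheaf must therefore lie in one of the two. The sign of $\omega\cdot b$ decides which, and (5) decides when $\omega\cdot b=0$. Hence $\mathcal A=\mathcal A_\Omega$.

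*HN filtrations for rational $B,\omega$.* Since $\omega\cdot b$ is discrete, it suffices to show that $\mathcal A_\Omega$ is noetherian. This reduces to chains $K_1\subset K_2\subset\dots\subset E$ with $\omega\cdot b(K_l)=0$.

The sheaves $H^{-1}(K_l)\subset H^{-1}(E)$ stabilize, say with quotient $V$. The sheaves $H^0(K_l)$ are zero-dimensional. The pure sheaf $H^{-1}(E/K_l)$ contains $V$ with finite colength, so it lies in the reflexive hull of $V$ [HL, §1.1]. The long exact cohomology sequence now bounds the length of $H^0(K_l)$. So the chain stabilizes.

This argument gives HN filtrations for $Z_u=Z_{B+\mathrm iu\omega}$ for every real $u\ge1$. The skyscrapers are simple objects of $\mathcal A_\Omega$, hence stable.

*Support property for rational $B,\omega$.* Put
$$Q=\Delta+cr^2+C(\omega\cdot b)^2,$$
where $C\ge0$ is so large that $Q\ge0$ on effective curve classes. By (1), $Q$ is negative definite on each $\ker Z_u$. We prove that $Q(E)\ge0$ for every $Z_u$-semistable $E\in\mathcal A_\Omega$, by induction on $a(E)=\omega\cdot b(E)$.

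Suppose first that $E$ is semistable for all large $u$. This includes the case $a(E)=0$. Comparing leading terms in $u$ leaves three possibilities:

* $E$ is a sheaf of dimension at most one;
* $E$ is a slope semistable sheaf;
* $H^{-1}(E)$ is slope semistable and $H^0(E)$ is zero-dimensional.

In each case $Q(E)\ge0$.

Otherwise, each subobject $A$ imposes the inequality
$$a(A)\operatorname{Re}Z_u(E)-a(E)\operatorname{Re}Z_u(A)\le0 .$$
The left side is affine in $u^2$, with coefficients in a discrete group. Let $u_1$ be the last value at which $E$ is semistable. At $u_1+1$ the left sides are bounded above, by the HN property. Hence only finitely many of these functions change sign on $[u_1,u_1+\frac12]$, and a nonconstant one vanishes at $u_1$. There $E$ is an extension of two semistable objects of equal phase and smaller $a$. Induction and convexity give $Q(E)\ge0$.

*Real points.* The constant $C$ can be chosen locally uniformly. So every point of $U_c$ lies in a ball over which some rational $\sigma_{\Omega_0}$ deforms. The geometric locus in this ball is open. Its boundary lies in locally finitely many walls $\omega\cdot(\beta-rB)=0$. These are smooth hypersurfaces with dense rational points.

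No rational point lies on the boundary. Indeed, the stability condition already constructed there has a geometric neighborhood, and by uniqueness this neighborhood meets our family. The two then agree at the rational point. It follows that every chamber is geometric.

Finally, suppose $\mathcal O_x$ were strictly semistable on a wall. A proper stable subobject of phase 1 would destabilize it on one side, which is impossible. ∎

The next estimate controls one-dimensional sheaves.

**Lemma 12.** Let $E$ be a pure one-dimensional sheaf, and let $A\subset E$ be a subobject in $\mathcal A_\Omega$. Then either $A$ is a subsheaf of $E$, or
$$\operatorname{Re}Z_\Omega(A)\ \ge\ \operatorname{Re}Z_\Omega(A_0)+v-\frac c4-\frac{(\operatorname{Im}Z_\Omega(E))^2}{4v}$$
for some subsheaf $A_0\subset E$, possibly zero.

*Proof.* The object $A$ is a sheaf in $\mathcal T$, and the sheaf kernel of $A\to E$ lies in $\mathcal F$. So the maximal subsheaf $A_0\subset A$ of dimension at most one embeds in $E$. The HN factors of $A/A_0$ have positive values of $\omega\cdot b$, with sum at most $\operatorname{Im}Z_\Omega(E)$. Apply (5) to each of them. ∎

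## 4. Passing to small volume

In this section we transport $\sigma_\Omega$ by elements of $G$ and deduce Theorem 5. We continue to assume $\mathrm{BG}(c)$.

The set $GL_2^+(\mathbb R)\cdot\{Z_\Omega:\Omega\in\mathfrak H\}$ is open in $\operatorname{Hom}(K(\mathcal D),\mathbb C)$ and isomorphic to $GL_2^+(\mathbb R)\times\mathfrak H$. Let $\mathcal Y$ be its preimage in $\operatorname{Stab}(\mathcal D)$, modulo $\widetilde{GL}$. This is a Hausdorff space with a $G$-equivariant local homeomorphism
$$\varpi:\mathcal Y\to\mathfrak H .$$
Two sections of $\varpi$ over a connected set agree if they agree at one point. We write $[\sigma_\Omega]$ for the class of $\sigma_\Omega$ in $\mathcal Y$. By uniqueness, $g[\sigma_\Omega]=[\sigma_{g\Omega}]$ when $g$ is a permutation or one of the $A_i$.

We work with $p_1$. The same statements hold for $p_2$ and $p_3$. Put
$$\tau=z_2+z_3,\qquad z=z_3,\qquad \Omega^h=\Omega+\mathrm ihD_1 .$$
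The translation $\Omega\mapsto\Omega^h$ commutes with the actions of the $A_i$ and of $T_1$.

**Lemma 13.** Let $\Omega\in U_c$, and suppose $z_2/(1+\tau)$ and $z_3/(1+\tau)$ have positive imaginary part. Then $T_1^{-1}[\sigma_{\Omega^h}]=[\sigma_{T_1^{-1}\Omega^h}]$ for $h\gg0$.

*Proof.* We have $T_1\mathcal O_x=I_x[1]$, where $I_x$ is the ideal of $x$ in its fiber of $p_1$. Its central charge is $1+\tau$. By (2), $T_1^{-1}\Omega^h\in U_c$ for $h\gg0$. By the uniqueness in Proposition 11, it suffices to prove that all the $I_x$ are $\sigma_{\Omega^h}$-stable.

A proper subsheaf of $I_x$ with full support has charge $l+\tau$ with $l\ge2$, so it has smaller phase. A subsheaf supported on $C_2$ lies in $\mathcal O_{C_2}(-2)$, so it has charge $l+z_2$ with $l\ge1$. Its phase is smaller because
$$\operatorname{Im}\frac{1+z_2}{1+\tau}=-\operatorname{Im}\frac{z_3}{1+\tau}<0 .$$
The same argument applies to $C_3$.

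For any other subobject $A$, Lemma 12 shows that $\operatorname{Re}Z(A)\to\infty$ with $h$, uniformly in $A$ and $x$. Since $\operatorname{Im}Z(A)\le\operatorname{Im}\tau$, its phase tends to zero. ∎

Let $p,q$ be coprime integers with $q\ge1$, and put $\lambda=q\tau-p$. Define the open set $W_{p/q}\subset\mathfrak H$ by
$$v>\tfrac14,\qquad v>\tfrac c4|\lambda|^2,\qquad z\notin\mathbb R\lambda+\mathbb Z+\mathbb Z\tau. \tag{6}$$
The first inequality does not involve $c$. This is what allows us to improve the constant.

**Proposition 14.** Let $W$ be a connected component of $W_{p/q}$, and let $\Omega\in W\cap U_c$. There is $g\in G$ with
$$gW\subset U_c,\qquad v(g\Omega)=v(\Omega)/|\lambda|^2,\qquad g[\sigma_\Omega]=[\sigma_{g\Omega}].$$
Thus $\Omega'\mapsto g^{-1}[\sigma_{g\Omega'}]$ is a section of $\varpi$ over all of $W$, passing through $[\sigma_\Omega]$.

*Proof.* We may move $\Omega$ within its component of $W\cap U_c$. So we may assume that the last condition of (6) holds for every fraction.

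Consider the following move. First apply a power of $A_2$, which translates $\tau$ by an integer. Next apply a power of $A_3A_2^{-1}$, which translates $z$ by an integer, to arrange
$$0<\operatorname{Im}\frac z{1+\tau}<\operatorname{Im}\frac\tau{1+\tau}.$$
This is possible because $\operatorname{Im}\frac1{1+\tau}=-\operatorname{Im}\frac\tau{1+\tau}$. Finally apply $T_1^{-1}$.

By the Euclidean algorithm, some composite $g$ of these moves acts on $\tau$ by a fractional linear map with denominator $\pm\lambda$. Lemma 13 applies to each move, so $g[\sigma_{\Omega^h}]=[\sigma_{g\Omega^h}]$ for $h\gg0$.

We check that $gW\subset U_c$, using primes for the coordinates of the image. At $\Omega$ we have $0<\operatorname{Im}z'<\operatorname{Im}\tau'$. The last condition of (6) says that $\operatorname{Im}z'/\operatorname{Im}\tau'\notin\mathbb Z$, so these inequalities persist on $W$. That is, $y_2',y_3'>0$.

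The second condition of (6) gives $v'=v/|\lambda|^2>c/4$. Finally, $\operatorname{Im}\tau'=\operatorname{Im}\tau/|\lambda|^2\le1/\operatorname{Im}\tau$. Hence
$$y_1'=\frac{v'-y_2'y_3'}{\operatorname{Im}\tau'}\ \ge\ \frac v{\operatorname{Im}\tau}-\frac{\operatorname{Im}\tau'}4\ \ge\ \frac{v-\frac14}{\operatorname{Im}\tau}>0 .$$

The ray $\Omega^h$, $h\ge0$, lies in $W\cap U_c$. The two sections agree on it for $h\gg0$, and therefore also at $h=0$. ∎

*Proof of Theorem 5.* Take $c$ from Lemma 10. Suppose $E$ is a counterexample to $\mathrm{BG}(1)$ of minimal rank. By Lemma 9 it is slope semistable for all ample classes. Write $d_1/r=p/q$ in lowest terms, and put
$$\omega=yD_1+D_2+D_3,\qquad B=\beta/r+e(D_3-D_2).$$
Here $y>0$ satisfies $2y+1>cq^2$, and $e$ is an irrational number so small that
$$v_0:=-\frac{\Delta(E)}{4r^2}-e^2>\frac14 .$$

Along the ray $\Omega_u=B+\mathrm iu\omega$ we have
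$$v=u^2(2y+1),\qquad\lambda=2\mathrm iqu,\qquad Z_{\Omega_u}(E)=r(v-v_0).$$
The points of $\mathbb R\lambda+\mathbb Z+\mathbb Z\tau$ have rational real part, and $z$ does not. So the part of the ray with $v>\frac14$ lies in $W_{p/q}$. By Proposition 14 it lifts to a path of stability conditions with central charges $Z_{\Omega_u}$, through $\sigma_{\Omega_u}$ for some large $u$. There $E[1]$ is semistable of phase 1.

This property is closed along the path. To see that it is open, note that $\operatorname{Im}Z$ changes only by a positive factor. Suppose $E[1]$ is semistable of phase 1 at $u$, but unstable at a nearby $u'$. Let $A\to E[1]\to A'$ be the triangle defined by its first HN factor at $u'$.

The object $A$ has phase slightly greater than 1 at $u'$, so $\operatorname{Im}Z(A)<0$ at both parameters. At $u$, all phases of $A$ and $A'$ are near 1, and the first HN factor of $A$ has phase greater than 1. This factor has no nonzero map to $E[1]$ or to $A'[-1]$. It therefore has no nonzero map to $A$, which is absurd.

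So $E[1]$ is semistable along the whole path. But its central charge vanishes at $v=v_0$, a contradiction. ∎

From now on $c=1$ and $U_c=U$.

## 5. Reduction to a Siegel set

Put
$$\mathcal S=G\cdot\{[\sigma_\Omega]:\Omega\in U\}\subset\mathcal Y .$$
This set is open, and it lies over $\mathfrak H^\circ$ by Lemma 8. It is connected, because $U$ is convex and the translate of its lift by each generator of $G$ meets that lift (Lemma 13). The goal of this section is the following statement.

**Proposition 15.**

1. The map $\varpi:\mathcal S\to\mathfrak H^\circ$ is a covering.
2. The preimage of $\mathcal S$ in $\operatorname{Stab}(\mathcal D)$ is a connected component.
3. There is $\Omega\in U$ with trivial stabilizer in $\Gamma$ such that $G$ is transitive on $\mathcal S\cap\varpi^{-1}(\Gamma\Omega)$.

We first prove two lemmas about the set
$$K=\{\Omega:\ y_i\ge0,\quad y_i+y_j\ge\tfrac{\sqrt3}2\ \ (i\ne j),\quad|\operatorname{Re}z_i|\le\tfrac12\}.$$
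If $y_1\ge y_2\ge y_3\ge0$, then $v\ge(y_2+y_3)^2-y_3^2\ge\frac34(y_2+y_3)^2$. So $v\ge\frac9{16}>\frac14$ on $K$. Each set $K\cap\{v\le C\}$ is compact.

Call $\Omega$ *generic* if no point of $\Gamma\Omega$ has a vanishing coordinate $y_i$. Generic points are dense, and they satisfy the last condition of (6).

**Lemma 16.** Every point of $\mathcal S$ over a generic point has the form $g[\sigma_\Omega]$ with $g\in G$ and $\Omega\in K\cap U$.

*Proof.* Write the point as $g[\sigma_\Omega]$ with $\Omega\in U$ and $v(\Omega)$ maximal. Suppose, for example, that $y_2+y_3<\sqrt3/2$. Then $|\tau-p|<1$ for some integer $p$, and $\Omega\in W_p$. Proposition 14 now increases $v$, a contradiction. It remains only to translate the real parts by the $A_i$. ∎

**Lemma 17.** Every $\Omega\in K\setminus\mathcal H$ has a neighborhood $V$ such that the section $\Omega'\mapsto[\sigma_{\Omega'}]$ on $V\cap U$ extends to a section $V\to\mathcal S$.

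*Proof.* If $\Omega\notin U$, we may assume $y_1\ge y_2>y_3=0$. Then $z\in\mathbb R\setminus\mathbb Z$. Choose $p$ with $|\operatorname{Re}\tau-p|\le\frac12$, and put $\lambda=\tau-p$. The last condition of (6) holds, and
$$\frac v{|\lambda|^2}\ge\frac{y_2^2}{y_2^2+\frac14}\ge\frac34 .$$
So $\Omega\in W_p$. For a small convex neighborhood $V\subset W_p$, the set $V\cap U$ is connected. Apply Proposition 14. ∎

*Proof of Proposition 15(1).* Let $V$ be a small ball around $\Omega_0\in\mathfrak H^\circ$. The function $v$ is bounded on $\Gamma V$, and $\Gamma$ acts properly. So only finitely many translates $\gamma V$ meet $K$. After shrinking $V$, each of these has $\gamma\Omega_0\in K$ and lies in a neighborhood given by Lemma 17.

By Lemma 16, every point of $\mathcal S$ over a generic point of $V$ lies on a section $V\to\mathcal S$. Any other point of $\mathcal S$ over $V$ lies on a small connected local section. That local section contains generic points, so it also extends over $V$. Thus $V$ is evenly covered. Since $\mathfrak H^\circ$ is connected, $\varpi$ is a surjective covering. ∎

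*Proof of Proposition 15(2).* The preimage $\widetilde{\mathcal S}$ is open and connected. We must show that it is closed. Let $\sigma_l\in\widetilde{\mathcal S}$ converge to $\sigma$, with central charges $Z_l\to Z$. We may assume that the periods of the $\sigma_l$ are generic. The support property is locally uniform, so
$$\|E\|\le C\,m_{\sigma_l}(E) \tag{7}$$
for all $E$ and $l$, where $m_{\sigma_l}$ denotes mass.

By Lemma 16, $\sigma_l$ is a $\widetilde{GL}$-translate of $g_l\sigma_{\Omega_l}$ with $\Omega_l\in K\cap U$. Write $Z_l\circ g_l=R_l\circ Z_{\Omega_l}$ with $R_l\in GL_2^+(\mathbb R)$. For the form dual to $\Delta/2$, the Gram matrix of $\operatorname{Re}Z_l$ and $\operatorname{Im}Z_l$ is $2v(\Omega_l)R_lR_l^t$. This sequence converges, so
$$\|R_l\|\le C\,v(\Omega_l)^{-1/2}.$$

Apply (7) to $g_l\mathcal O_x$. Its class is nonzero and its mass is at most $\|R_l\|$, so $v(\Omega_l)$ is bounded. After passing to a subsequence, $\Omega_l\to\Omega\in K$ and $R_l\to R$.

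By Lemma 12, the HN polygons of the $\mathcal O_{C_i}$ for $\sigma_{\Omega_l}$ stay bounded, and so do their masses. By (7), the classes $g_l[\mathcal O_{C_i}]$ and $g_l\,\mathrm{pt}$ are bounded. An isometry of $K(\mathcal D)$ is determined by its restriction to $\{r=0\}$. We may therefore assume that all $g_l$ induce the same isometry $\gamma$. Then $Z\circ\gamma=R\circ Z_\Omega$.

Suppose $\Omega\in\mathcal H$. By Lemma 8, some $z_i$ equals an integer $k$. The sheaf $E=\mathcal O_{C_i}(k-1)$ then has $Z_{\Omega_l}(E)\to0$. By Lemma 12, its subobjects of positive rank have $\operatorname{Re}Z_{\Omega_l}\ge\frac5{16}-o(1)$. So $E$ is $\sigma_{\Omega_l}$-stable for large $l$, and the mass of $g_lE$ tends to zero. This contradicts (7).

Hence $\Omega\in\mathfrak H^\circ$. If $R$ is invertible, part (1) gives $\sigma\in\widetilde{\mathcal S}$. So at any boundary point of $\widetilde{\mathcal S}$, the central charge has real rank at most one.

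That condition has real codimension four. Its complement in a small ball around a boundary point is connected, and must therefore lie entirely in $\widetilde{\mathcal S}$. But the ball contains charges of rank two whose real and imaginary parts do not span a positive definite plane. This is impossible, so there is no boundary. ∎

*Proof of Proposition 15(3).* Take a generic $\Omega$ with trivial stabilizer and with all $y_i>1$. By Lemma 16, it suffices to show that $[\sigma_{\Omega'}]\in G[\sigma_\Omega]$ whenever $\Omega'=\gamma\Omega\in K\cap U$. Consider the primitive isotropic class $w=\gamma^{-1}\mathrm{pt}=(r,\beta,n)$.

Suppose $r\ne0$. Then
$$|Z_\Omega(w)|=|r\det(\Omega-\beta/r)|\ge v(\Omega)>3.$$
By (3), $v(\Omega')<\frac13$. This is impossible on $K$.

Suppose $r=0$ and $\beta\ne0$. At least two $d_i$ are nonzero, and by Lemma 8 they have the same sign. So $|Z_\Omega(w)|>2$. The class $\gamma\,\mathrm{pt}$ is isotropic, orthogonal to $\mathrm{pt}$, and not proportional to $\mathrm{pt}$. The same reasoning gives $|Z_{\Omega'}(\gamma\,\mathrm{pt})|\ge\sqrt3/2$. But these two absolute values are reciprocal, a contradiction.

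Thus $w=\pm\mathrm{pt}$, and $\gamma$ acts by an isometry of $N$ followed by an integral translation. By Lemma 8(1), the ample cone is a chamber for the hyperplanes $\beta^\perp$ with $2\beta^2=-1$. The isometry maps one ample class to another, so it preserves this chamber and permutes the $D_i$. Hence $\gamma$ is induced by a permutation and a product of the $A_i^{\pm1}$. These carry $[\sigma_\Omega]$ to $[\sigma_{\Omega'}]$. ∎

## 6. Computing the fundamental group

We now know that $\operatorname{Stab}^\dagger/\widetilde{GL}=\mathcal S$. In this section we prove that $\mathcal S$ is simply connected. Let $G_0\subset G$ be the kernel of the action on $\mathcal S$.

### 6.1. The singularity category

Let $t$ be a local coordinate on $\mathbb P^1$ defining $F$. Let $\mathcal M$ be the split closure of the $\mathbb Z/2$-graded category of matrix factorizations of $t$, with scalars extended to the Novikov field. It is an enhancement of the split closure of $D^b(F)/\operatorname{Perf}(F)$ over that field. An object of $\mathcal M$ is *spherical* if its endomorphism algebra is $H^*(S^1)$. We quote the following results.

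**Theorem 18.**

1. ([PS, Theorem 1.4], and the application to Mumford degenerations given there.) Up to a constant rescaling of $t$, the category $\mathcal M$ is equivalent to the split-closed Fukaya category of a closed surface of genus two.
2. ([AS, Theorem 1.1 and Corollary 2.11].) A spherical object with nonzero Chern character is represented by a nonseparating simple closed curve with a rank one local system. If two such curves have nonzero algebraic intersection, the dimension of $\operatorname{Hom}^*$ is their geometric intersection number.
3. ([AS, Corollary 1.2] and its proof.) There is a homomorphism $\rho:\operatorname{Aut}(\mathcal M)\to M$ such that $\Phi$ takes an object on a nonseparating curve $c$ to an object on $\rho(\Phi)c$.

By Seidel's exact triangle [Se1, §17], $\rho$ takes the spherical twist about an object on $c$ to the Dehn twist about $c$, up to the choice of orientation. Consequently, orthogonal objects of this kind lie on curves with disjoint representatives: the twist about one fixes the other.

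The group $G$ acts on $\mathcal M$, and the rescaling of $t$ does not affect this. We obtain a homomorphism $\rho:G\to M$.

**Lemma 19.** The homomorphism $\rho:G\to M$ is surjective.

*Proof.* On $S$, the function $t$ has a single nondegenerate critical point over $0$. By Knörrer periodicity, its split-closed category of matrix factorizations is that of $\mathbb Z/2$-graded vector spaces. Let $e$ be a one-dimensional generator. The skyscraper at the node is $e\oplus e[1]$.

Let $\kappa_i:S\cong D_i\hookrightarrow X$ be the inclusion, and put
$$K_i=\kappa_{i*}e,\qquad L_i=p_i^*e .$$
Each $\kappa_i$ has a retraction, and each $p_i$ is a genus one fibration with a section. So both $\kappa_i^*\kappa_{i*}e$ and $p_{i*}p_i^*e$ are isomorphic to $e\oplus e[1]$. By adjunction, $K_i$ and $L_i$ are spherical. The triangles
$$\kappa_{i*}\kappa_i^!E\to E\to A_iE,\qquad p_i^*p_{i*}E\to E\to T_iE$$
show that $A_i$ and $T_i$ act on $\mathcal M$ as the twists about $K_i$ and $L_i$.

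For $i\ne j$ we compute the morphisms.

* $\operatorname{Hom}^*(L_j,K_i)$ is one-dimensional, since $p_j\kappa_i$ is an isomorphism.
* $K_i$ is orthogonal to $K_j$ and to $L_i$, since their supports are disjoint.
* $L_i$ is orthogonal to $L_j$. Indeed, $(p_i,p_j)$ is a small resolution of $S\times_{\mathbb P^1}S$. By base change, $p_{i*}p_j^*$ factors through the matrix factorizations of $t$ on the base curve, and these vanish.

Each of the six objects has Euler pairing $\pm1$ with another one, so its Chern character is nonzero. By Theorem 18, the objects $K_1,L_2,K_3,L_1,K_2$ lie on a chain of five curves, in which neighbors meet once and the other pairs are disjoint. The Dehn twists about such a chain generate $\operatorname{Mod}_2$ [FM, Chapter 4]. ∎

**Lemma 20.** We have $\rho(G_0)=1$.

*Proof.* Let $g\in G_0$. It acts by $\pm1$ on $K(\mathcal D)$ and preserves the set of $\sigma_\Omega$-stable objects. So a shift of $g\mathcal O_x$ is an object of $\mathcal A_\Omega$ of class $\mathrm{pt}$. Its $H^0$ is zero-dimensional. Its $H^{-1}$ then has rank zero, and so vanishes. Thus $g$ takes skyscrapers to shifted skyscrapers.

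In $\mathcal M$, the skyscraper at $D_1\cap C_1$ is $K_1\oplus K_1[1]$. Hence any two objects in the $G_0$-orbit of $K_1$ are orthogonal or agree up to shift. The $\rho(G_0)$-orbit of the corresponding curve therefore consists of disjoint curves, and has at most three elements.

By Lemma 19, $\rho(G_0)$ is normal in $M$. So every nonseparating curve has a $\rho(G_0)$-orbit with at most three elements. The sixth power of any element of $\rho(G_0)$ fixes all these curves, and is therefore trivial in $M$.

The group $M$ has a torsion-free subgroup of finite index, so $\rho(G_0)$ is finite. A finite normal subgroup commutes with a nontrivial power of every Dehn twist. It therefore fixes every curve, and is trivial in $M$. ∎

### 6.2. Proof of Theorem 3 and Corollary 4

By Proposition 15(1), $\operatorname{Teich}_2$ is the universal cover of $\mathcal S$. Let $\widetilde G\subset M$ be the group of lifts of elements of $G/G_0$ to this cover. There is an exact sequence
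$$1\to\pi_1(\mathcal S)\to\widetilde G\to G/G_0\to1 .$$
By Proposition 15(3), $\widetilde G$ is transitive on a free $M$-orbit in $\operatorname{Teich}_2$. Hence $\widetilde G=M$.

Lemmas 19 and 20 now give two surjections
$$M=\widetilde G\longrightarrow G/G_0\xrightarrow{\ \rho\ }M .$$
The group $M$ is the mapping class group of a sphere with six punctures. It is finitely generated and residually finite [FM]. By Malcev's theorem, every surjective endomorphism of $M$ is injective. So both maps are isomorphisms, and $\pi_1(\mathcal S)=1$.

Thus $\mathcal S\cong\operatorname{Teich}_2$, and $G$ acts on it through $M$. Finally, $\operatorname{Stab}^\dagger$ is a principal bundle over the contractible space $\operatorname{Teich}_2$ with contractible structure group $\widetilde{GL}$. It is therefore contractible. Together with Theorem 5 and Propositions 11 and 15, this proves both statements. ∎

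## References

[AS] D. Auroux, I. Smith, *Fukaya categories of surfaces, spherical objects, and mapping class groups*, Forum Math. Sigma 9 (2021); arXiv:2006.09689.

[Ba] A. Bayer, *A short proof of the deformation property of Bridgeland stability conditions*, Math. Ann. 375 (2019).

[BB] A. Bayer, T. Bridgeland, *Derived automorphism groups of K3 surfaces of Picard rank 1*, Duke Math. J. 166 (2017).

[BM] A. Bayer, E. Macrì, *The space of stability conditions on the local projective plane*, Duke Math. J. 160 (2011).

[BMS] A. Bayer, E. Macrì, P. Stellari, *The space of stability conditions on abelian threefolds, and on some Calabi–Yau threefolds*, Invent. Math. 206 (2016).

[Br1] T. Bridgeland, *Stability conditions on triangulated categories*, Ann. of Math. 166 (2007).

[Br2] T. Bridgeland, *Stability conditions on K3 surfaces*, Duke Math. J. 141 (2008).

[Bry] J. Bryan, *The Donaldson–Thomas partition function of the banana manifold*, with an appendix coauthored with S. Pietromonaco, Algebr. Geom. 8 (2021); arXiv:1902.08695.

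[FM] B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.

[HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

[HLS] D. Hernández Ruipérez, A. C. López Martín, F. Sancho de Salas, *Relative integral functors for singular fibrations and singular partners*, J. Eur. Math. Soc. 11 (2009).

[LM] Z. Liu, T. Mao, *Tilt-stability on singular schemes and Bogomolov–Gieseker-type inequalities*, arXiv:2605.13808.

[Me] G. Mess, *The Torelli groups for genus 2 and 3 surfaces*, Topology 31 (1992).

[Mo] N. Morishige, *Genus zero Gopakumar–Vafa invariants of the Banana manifold*, arXiv:1909.01540.

[PS] J. Pascaleff, N. Sibilla, *Fukaya categories of higher-genus surfaces and pants decompositions*, arXiv:2103.03366.

[Se1] P. Seidel, *Fukaya categories and Picard–Lefschetz theory*, European Mathematical Society, 2008.

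[Se2] P. Seidel, *Homological mirror symmetry for the genus two curve*, J. Algebraic Geom. 20 (2011); arXiv:0812.1171.

[Si] N. Sibilla, *A note on mapping class group actions on derived categories*, arXiv:1109.6615.

[To] Y. Toda, *Stability conditions and Calabi–Yau fibrations*, J. Algebraic Geom. 18 (2009).
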